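\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ch}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Zakharov system in three-dimensional domains]
{Global strong solutions and forced non-uniqueness for the Zakharov system in three-dimensional domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a strong solution of the Zakharov system in a smooth bounded domain of $\R^3$ persists as long as its energy norm is bounded. In particular, all data in $H^2\times H^1\times L^2$ below the ground state threshold have unique global solutions. On $\R^3$, this follows from well-posedness in the energy space. We show that a boundary obstructs that approach: in every ball, the system with arbitrarily small sources in the energy space can have two different finite energy solutions with zero data. Both proofs separate a rough, non-resonant part of the solution from a better behaved remainder, as in the method of normal forms.
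\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. The subject of this paper is the Zakharov system
\begin{equation}\label{Z}
\left|
\begin{array}{l}
iu_t+\Delta u=nu,\qquad n_{tt}-\Delta n=\Delta|u|^2,\qquad (t,x)\in\R_+\times\Omega,\\
u=n=0\ \text{ on }\p\Omega,\qquad (u,n,n_t)|_{t=0}=(u_0,n_0,n_1),
\end{array}\right.
\end{equation}
with $u$ complex and $n$ real. Zakharov, \cite{Za}, introduced it to describe Langmuir waves in a plasma. Under a size condition on the data, the conservation laws bound $(u,n,n_t)$ in the energy space $H^1\times L^2\times H^{-1}$. The basic questions are whether this bound prevents singularities, and whether it determines the solution.

In the whole space both answers are known. Sulem and Sulem, \cite{Su}, constructed global weak solutions, and Added and Added, \cite{AA}, obtained global strong solutions of small mass in two dimensions. Ozawa and Tsutsumi, \cite{OTs}, proved local well-posedness in $H^2\times H^1\times L^2$. Global regularity on $\R^3$, for small data in the energy space, is due to Bourgain and Colliander, \cite{BC}, who obtained it from local well-posedness at the energy level; see also \cite{GTV}, and \cite{GNW} for the ground state threshold. Masmoudi and Nakanishi, \cite{MN}, showed that finite energy solutions are unique without auxiliary conditions. For periodic data, see Kishimoto, \cite{Ki}, and Wang, \cite{Wa}.

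Much less is known when there is a boundary. Global strong solutions in planar domains were obtained by Chueshov and Shcherbina, \cite{CS}, and by Ozawa and Tomioka, \cite{OTo}; see also \cite{Shc}. In two dimensions the energy controls $\|u\|_{L^\infty}$ up to a logarithm, while in three dimensions it misses by half a derivative. The closest result in three-dimensional domains is that of Kobayashi and Ohta, \cite{KO}, who prove global existence for a modified system. As far as we know, both questions have remained open for \eqref{Z}.

We answer the first question affirmatively. We also show that the answer to the second is negative if small sources are allowed. We start from the idea of Oh and Stefanov, \cite{OS}, for the ``good'' Boussinesq equation: the roughest nonlinear contribution is non-resonant, so it can be computed by dividing by the resonance function, and only the remainder has to be estimated. (Normal forms go back to Shatah, \cite{Sh}, and were applied to the Zakharov system on $\R^3$ in \cite{GN}.) In \eqref{Z} this contribution is $\Delta^{-1}(nu)$. We subtract it explicitly in Lemmas \ref{le:local} and \ref{le:nf}. In the main a priori estimate we use instead that it oscillates slowly in time. A dyadic decomposition in the \emph{time} frequency then keeps it with the low frequency part of $u$ that created it.

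We now fix the notation. Let $A=-\Delta$ with Dirichlet conditions, and let $H^s_D$, $s\in\R$, be the space with norm $\|f\|_{H^s}=\|A^{s/2}f\|_2$. Thus $H^1_D=H^1_0$ and $H^2_D=H^2\cap H^1_0$. We write $\ip fg=\int f\bar g\,dx$ and
$$
\ch^s=H^s_D\times H^{s-1}_D\times H^{s-2}_D .
$$
The energy space is $\ch^1$. A solution is \emph{strong} if $(u,n,n_t)$ is continuous with values in $\ch^2$. Strong solutions conserve $\|u\|_2$ and
$$
E=\|\nabla u\|_2^2+\tfrac12\|n\|_2^2+\tfrac12\|n_t\|_{H^{-1}}^2+\int n|u|^2dx.
$$
Let $Q$ be the ground state of $-\Delta Q+Q=Q^3$ on $\R^3$, and put $y_*=\|Q\|_2\|\nabla Q\|_2$.

\begin{theorem}\label{theo:1}
For all data in $\ch^2$, the problem \eqref{Z} has a unique strong solution on a maximal interval $[0,T_*)$. If $T_*<\infty$, then
\begin{equation}\label{crit}
\limsup_{t\to T_*}\big(\|n(t)\|_2+\|n_t(t)\|_{H^{-1}}\big)=\infty .
\end{equation}
In particular, $T_*=\infty$ whenever
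\begin{equation}\label{gs}
\|u_0\|_2\|\nabla u_0\|_2<y_*,\qquad \|u_0\|_2^2\,E<y_*^2/3 .
\end{equation}
\end{theorem}

\begin{theorem}\label{theo:2}
Let $\Omega$ be any ball, and let $T,\ve>0$. There are $f\in C([0,T];H^1_0)$ and a real $g\in C([0,T];H^{-1})$, both of norm less than $\ve$, such that
\begin{equation}\label{Zf}
iu_t+\Delta u=nu+f,\qquad n_{tt}-\Delta n=\Delta|u|^2+g
\end{equation}
has two different solutions in $C([0,T];\ch^1)$ with zero initial data. Both have norm less than $\ve$ in this space, and both belong to $C((0,T];\ch^2)$.
\end{theorem}

Thus no uniqueness argument in the energy space that tolerates source terms can work in a general domain. We do not decide whether finite energy solutions are unique when $f=g=0$.

\section{Preliminaries}

\subsection{Product estimates and the equation for differences}
For $f,g\in H^2_D$ we have the standard inequalities
\begin{gather}
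\|f\|_\infty+\|\nabla f\|_3\lesssim\|f\|_2^{1/4}\|Af\|_2^{3/4},\label{ag}\\
\|fg\|_{H^2}\lesssim\|f\|_\infty\|Ag\|_2+\|g\|_\infty\|Af\|_2 .\label{mo}
\end{gather}
By interpolation and duality, multiplication by $f$ is bounded on $H^s_D$, $|s|\le2$, with norm $\lesssim\|Af\|_2$. By \eqref{ag}, the embedding $H^1\subset L^6$ and duality,
\begin{equation}\label{mult}
\|\phi f\|_{H^{-1}}\lesssim\|\phi\|_{H^{-1}}\|f\|_2^{1/4}\|Af\|_2^{3/4}.
\end{equation}

If $(u\pm w,n\pm m)$ are two solutions of \eqref{Z} or \eqref{Zf}, then $(w,m)$ solves the linear system
\begin{equation}\label{lin}
iw_t=Aw+nw+mu,\qquad m_{tt}+c^2Am=-2c^2A\re(\bar uw)
\end{equation}
with $c=1$. Other values $c>0$ will appear in Section \ref{sec:fail}. In terms of $\beta=m+ic^{-1}A^{-1/2}m_t$, the second equation reads
\begin{equation}\label{beta}
i\beta_t=cA^{1/2}\big(\beta+2\re(\bar uw)\big).
\end{equation}

\subsection{A normal form and the local theory}
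We use the following case of Kato's theorem, \cite{Ka}. If $n\in C^1(I;L^2)$ is real, then $iu_t=Au+nu$ has a unique solution in $C(I;H^2_D)\cap C^1(I;L^2)$ for each datum in $H^2_D$.

Every strong solution of \eqref{Z} satisfies
\begin{equation}\label{h2}
\begin{aligned}
\|u_t(t)\|_2&\le\|u_t(0)\|_2+\int_0^t\|n_t\|_2\|u\|_\infty\,ds,\\
\|Au\|_2&\lesssim\|u_t\|_2+\|n\|_2^4\|u\|_2,\\
\|(\nabla n,n_t)(t)\|_2&\le\|(\nabla n_0,n_1)\|_2+C\int_0^t\|u\|_\infty\|Au\|_2\,ds .
\end{aligned}
\end{equation}
The first line is the $L^2$ estimate for difference quotients in time. The second follows from the equation and \eqref{ag}, and the third from \eqref{mo}.

\begin{lemma}\label{le:local}
The problem \eqref{Z} has a unique strong solution on a time interval that depends only on the $\ch^2$ norm of the data.
\end{lemma}

\begin{proof}
The bounds \eqref{h2} hold uniformly for the Galerkin approximations in the eigenbasis of $A$. They give, on such an interval, a solution that is bounded in $\ch^2$. Since $A|u|^2\in L^\infty_tL^2$, the pair $(n,n_t)$ is continuous in $H^1_0\times L^2$. Kato's theorem, together with the $L^2$ estimate for differences, shows that $u$ is continuous in $H^2_D$.

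For uniqueness, write two strong solutions as $(u\pm w,n\pm m)$, and put $\mathcal N^2=\|w\|_2^2+\frac12\|\beta\|_{H^{-1/2}}^2$. By \eqref{lin} and \eqref{beta},
$$
\frac{d}{dt}\mathcal N^2=2\im\int\bar\beta u\bar w\,dx .
$$
Let $f_K$, $K=1,2,4,\dots$, be the sharp dyadic spectral pieces of $f$ with respect to $A^{1/2}$. Define the normal form
$$
T(f,g)=\sum_{K>K_0}\sum_{K'<K}f_{K'}\,\ov{A^{-1}g_K}.
$$
For $K'\le K$ we have $\|f_{K'}g_K\|_{H^s}\lesssim K^sK'^{3/2}\|f_{K'}\|_2\|g_K\|_2$ when $s=0,1$, by H\"older's and Sobolev's inequalities, and hence when $s=1/2$. Schur's test gives
$$
\|f\bar g-T(f,Ag)\|_{H^{1/2}}\lesssim_{K_0}\|Af\|_2\|g\|_2,\qquad
\|T(f,g)\|_{H^{1/2}}\lesssim\|f\|_2\|g\|_2 .
$$
Since $\sum_{K'<K}f_{K'}$ is a multiplier on $H^s_D$, we also have
$$
\|T(f,g)\|_{H^s}\lesssim K_0^{-1/2}\|Af\|_2\|g\|_{H^{s-3/2}},\qquad s=\tfrac12,\tfrac32 .
$$
Now
$$
T(u,Aw)=-i\p_tT(u,w)+iT(u_t,w)-T(u,nw+mu),
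$$
and $\|nw+mu\|_{H^{-1}}+\|\beta_t\|_{H^{-3/2}}\lesssim\mathcal N$, with constants depending on the two solutions. Therefore
$$
\frac d{dt}\Big(\mathcal N^2+2\re\int\bar\beta\,T(u,w)\,dx\Big)\lesssim\mathcal N^2 .
$$
For large $K_0$ the expression in parentheses is comparable to $\mathcal N^2$, and Gronwall's inequality applies.
\end{proof}

\subsection{Spectral cluster estimates}
Let $\Pi_k$ be the spectral projection onto $k\le A^{1/2}<k+1$. Smith and Sogge, \cite[Theorem 7.1]{SS}, proved that in a smooth bounded three-dimensional domain
\begin{equation}\label{ss}
\|\Pi_kf\|_q\lesssim(1+k)^{1-3/q}\|f\|_2,\qquad 5\le q\le\infty .
\end{equation}

\begin{lemma}\label{le:quasi}
Let $1\le Y\le L$, let $\la$ be real with $L^2/4\le|\la|\le5L^2$, and let $f\in H^2_D$. If $(A-\la)f=g_1+g_2$, then
\begin{equation}\label{quasi}
\|f\|_4\lesssim L^{\frac13}Y^{\frac5{12}}\Big(\|f\|_2+Y^{-1}\|(A+L^2)^{-\frac12}g_1\|_2\Big)+L^{-\frac13}\|g_2\|_{4/3}.
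\end{equation}
Moreover, put $[f]_\la=\|f\|_4+|\la|^{-5/8}\|(A-\la)f\|_2$. If $g\in H^2_D$ and $|\la'|\sim L^2$, then
\begin{equation}\label{prod}
\|f\bar g\|_{H^j}\lesssim L^j[f]_\la[g]_{\la'},\qquad j=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
Consider the spectral projection of $A^{1/2}$ onto a subinterval of $[0,CL]$ of length $\lesssim Z$, where $Z\ge1$. By \eqref{ss} and Cauchy--Schwarz, its norm from $L^2$ to $L^5$ is $\lesssim L^{2/5}Z^{1/2}$. By interpolation, its norm from $L^2$ to $L^4$ is $\lesssim L^{1/3}Z^{5/12}$, and by duality so is its norm from $L^{4/3}$ to $L^2$.

This controls the part of $f$ on which $|A-\la|<LY$. Split the rest according to $LZ\le|A-\la|<2LZ$, $Z=Y,2Y,\dots$. A piece with $Z\le L$ has $L^4$ norm
$$
\lesssim L^{1/3}Z^{-7/12}\|(A+L^2)^{-1/2}g_1\|_2+L^{-1/3}Z^{-1/6}\|g_2\|_{4/3}.
$$
For $Z>L$ we use the Sobolev bound $(LZ)^{3/8}$ for the projection, and the two coefficients become $(LZ)^{-1/8}$ and $(LZ)^{-1/4}$. Summing in $Z$ gives \eqref{quasi}.

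Next, write $f=(A+L^2)^{-1}\big((\la+L^2)f+(A-\la)f\big)$. The standard resolvent estimate $L^2\|h\|_p+\|h\|_{W^{2,p}}\lesssim\|(A+L^2)h\|_p$, for $p=4$ and $p=2$, and the Gagliardo--Nirenberg inequalities yield
$$
\|\nabla f\|_4\lesssim L[f]_\la,\qquad \|f\|_\infty\lesssim L^{3/4}[f]_\la .
$$
Since $\|\bar g\,Af\|_2\le|\la|\|f\|_4\|g\|_4+\|(A-\la)f\|_2\|g\|_\infty$, the Leibniz rule gives \eqref{prod}.
\end{proof}

\section{Proof of Theorem \ref{theo:1}}\label{sec:main}

By \eqref{h2}, what has to be controlled is $\int\|u\|_\infty dt$. We do this with a linear estimate that uses only the energy norm of the potential.

\begin{proposition}\label{prop:1}
Let $n$ be real, with $\|\p_t^jn\|_{L^\infty(\R;H^{-j})}\le E_0$ for $j=0,1,2$. If $v\in L^2(\R;H^2_D)\cap H^1(\R;L^2)$ solves
\begin{equation}\label{v}
iv_t+iv=Av+nv+h,
\end{equation}
then $\|v\|_{L^2(\R;L^\infty)}\le C(\Omega,E_0)\|h\|_{H^1(\R;L^2)}$.
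\end{proposition}

Let us deduce the theorem. Suppose that $T_*<\infty$ and that \eqref{crit} fails. Since $|\int n|u|^2|\lesssim\|\nabla u\|_2^{3/2}$, conservation of $E$ bounds $u$ in $H^1$. Hence $n_{tt}=-A(n+|u|^2)$ is bounded in $H^{-2}_D$.

Fix $T<T_*$. Continue $n|_{[0,T]}$ to $t<0$ and to $t>T$ as a free wave, and cut it off smoothly within unit time on each side. The extension is in $C^1(\R;L^2)$, and it satisfies the hypothesis of Proposition \ref{prop:1} with $E_0$ independent of $T$. Extend $u$ to $\R$ by Kato's theorem. For $t\le0$ this extension does not depend on $T$.

Let $\chi$ be smooth, with $\chi=0$ for $t\le-1$ and $\chi=1$ for $t\ge0$. Then $v=\chi e^{-t}u$ solves \eqref{v} with $h=i\chi'e^{-t}u$, which is independent of $T$. It follows that $\int_0^{T_*}\|u\|_\infty dt<\infty$. By \eqref{h2} and Gronwall's inequality the $\ch^2$ norm is bounded on $[0,T_*)$, which contradicts Lemma \ref{le:local} and the maximality of $T_*$.

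Now assume \eqref{gs}, with $u_0\neq0$ (otherwise $n$ is a free wave). We have
$$
E=\|\nabla u\|_2^2-\tfrac12\|u\|_4^4+\tfrac12\|n+|u|^2\|_2^2+\tfrac12\|n_t\|^2_{H^{-1}}.
$$
The sharp Gagliardo--Nirenberg inequality is $\|u\|_4^4\le\frac4{3y_*}\|u\|_2\|\nabla u\|_2^3$, see \cite{We}. So $y=\|u\|_2\|\nabla u\|_2$ satisfies $y^2-\frac2{3y_*}y^3\le\|u_0\|_2^2E<y_*^2/3$, and $y$ never reaches $y_*$. Thus $u$ is bounded in $H^1$, and the formula for $E$ excludes \eqref{crit}.

\subsection{Reduction of Proposition \ref{prop:1} to tri-linear estimates}
Until the end of Section \ref{sec:est}, $\|\cdot\|$ is the norm of $L^2(\R\times\Omega)$, constants may depend on $E_0$, and $\|h\|_{H^1(\R;L^2)}\le1$. Pairing \eqref{v} with $v$ and taking imaginary parts gives $\|v\|\le1$.

By \emph{frequency} we mean the spectral parameter $\tau$ of $i\p_t$. Unlike the eigenvalues of $A$, these frequencies add exactly under multiplication. Fix an even smooth function $0\le\phi_0\le1$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $n_{\le M}=\phi_0(i\p_t/M)n$ and $n_{>M}=n-n_{\le M}$. These functions are real, and
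\begin{equation}\label{ntail}
\|n_{>M}\|_{L^\infty_tH^{-j}}\lesssim M^{-j}\quad(j=0,1,2),\qquad
\|\p_tn_{>M}\|_{L^\infty_tH^{-2}}\lesssim M^{-1}.
\end{equation}
Let $S_1=\phi_0(i\p_t/4)$ and $S_L=\phi_0(i\p_t/4L^2)-\phi_0(i\p_t/L^2)$ for $L=2,4,\dots$. For $L\ge2$, the function $v_L=S_Lv$ has frequencies $L^2/2\le|\tau|\le4L^2$. Set
$$
\si=\tfrac85,\qquad X=1+\sup_LL^\si\|v_L\|,\qquad W=\|v\|_{L^2_tL^\infty}.
$$
Both $X$ and $W$ are finite. By \eqref{v}, $\|Av_L\|\lesssim L^{2-\si}X+W$. Applying \eqref{ag} to each $v_L$ and summing, we find $W\lesssim X+X^{1/4}W^{3/4}$. Hence $W\lesssim X$, and
\begin{equation}\label{basic}
\begin{gathered}
\|nv\|\lesssim X,\qquad \|Av_L\|\lesssim L^{2-\si}X,\qquad \|v_L\|_{L^2_tL^\infty}\lesssim L^{\frac32-\si}X,\\
\|\phi v_L\|_{L^2_tH^{-1}}\lesssim L^{\frac32-\si}X\|\phi\|_{L^\infty_tH^{-1}},
\end{gathered}
\end{equation}
where the last bound comes from \eqref{mult}. It remains to prove that $X\lesssim1$. We need two lemmas, valid for $L$ larger than a constant depending on $\Omega$ and $E_0$. The first treats the fast part of the potential.

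\begin{lemma}\label{le:fast}
We have
$$
\Big|\int_\R\ip{n_{>L^2/64}\,v}{S_Lv_L}\,dt\Big|\lesssim L^{-2-\si}(\log L)X^2 .
$$
\end{lemma}

The second treats the resonant interactions.

\begin{lemma}\label{le:tri}
Let $\phi$ be a time translate of $\p_tn_{\le L^2/64}$, let $L'\in\{L/2,L,2L\}$, and let $s\in\R$. Then
$$
\Big|\int_\R\ip{\phi(t)v_{L'}(t-s)}{v_L(t)}\,dt\Big|\lesssim L^{\frac{15}8-2\si}X^2 .
$$
\end{lemma}

Assuming these, apply $S_L$ to \eqref{v} and pair with $v_L$. This gives
$$
\|v_L\|^2=\im\int_\R\ip{S_L(nv+h)}{v_L}\,dt .
$$
The term with $h$ is $O(L^{-2-\si}X)$, and Lemma \ref{le:fast} handles $n_{>L^2/64}$. Since $n^\flat=n_{\le L^2/64}$ is real, we may replace $S_L(n^\flat v)$ by $[S_L,n^\flat]v$. Only the pieces $v_{L'}$ with $L/2\le L'\le2L$ contribute to this commutator. If $k_L$ is the convolution kernel of $S_L$, then $\int|sk_L(s)|ds\lesssim L^{-2}$, and
\begin{equation}\label{comm}
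[S_L,n^\flat]v(t)=-\int_\R\int_0^1sk_L(s)\,\p_tn^\flat(t-\theta s)\,v(t-s)\,d\theta\,ds .
\end{equation}
Lemma \ref{le:tri} now shows that $L^{2\si}\|v_L\|^2\lesssim L^{-1/8}X^2$. So $L^\si\|v_L\|\le X/2$ for all $L$ above a constant $L_1$, while $L^\si\|v_L\|\le L_1^\si$ for the others. Thus $X\lesssim1$, which proves Proposition \ref{prop:1}.

\medskip
\noindent\textbf{Remark:} Any exponent below $2$ could replace $15/8$ in Lemma \ref{le:tri}. Sobolev embedding alone gives $5/2$, which is the missing half derivative mentioned in the introduction.

\section{Proof of the tri-linear estimates}\label{sec:est}

\subsection{Proof of Lemma \ref{le:fast}}
Write $v=\sum_Kv_K$. The function $S_Lv_L$ obeys the same bounds as $v_L$, so \eqref{mo} and \eqref{basic} give
$$
\|v_K\ov{S_Lv_L}\|_{L^1_tH^2}\lesssim\max(K,L)^{2-\si}X^2 .
$$
For $K\le2L$ we use $\|n_{>L^2/64}\|_{L^\infty_tH^{-2}}\lesssim L^{-4}$. For $K\ge4L$ the product has frequencies $|\tau|\ge K^2/4$. We may then replace the potential by $n_{>K^2/8}$, whose norm is $O(K^{-4})$. Summing in $K$ proves the lemma.

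\subsection{Proof of Lemma \ref{le:tri}}
Let $L^{5/4}\le M\le L^2/8$ and $Y=M/L$. Take $\varrho\in C_0^\infty(-1,1)$ with $\sum_{k\in\Z}\varrho(\cdot-k)=1$, and let $R_k=\varrho(i\p_t/M-k)$. We first show that the pieces $f_k=R_kv_L$ satisfy
\begin{equation}\label{window}
\Big(\sum_k\int_\R[f_k(t)]_{kM}^2\,dt\Big)^{1/2}\lesssim L^{\frac13-\si}Y^{\frac5{12}}X .
\end{equation}
The sum is over the $k$ with $f_k\ne0$, and for these $L^2/4\le|kM|\le5L^2$.

By \eqref{v}, we have $(i\p_t+i-A-n_{\le M})v_L=G$, where
$$
G=[S_L,n_{\le M}]v+S_L(n_{>M}v)+S_Lh .
$$
The first and third terms are $O(L^{-2}X)$ in $L^2_tH^{-1}$; for the first, use \eqref{basic} and the analogue of \eqref{comm}. In the second term, split $v=\sum v_K$. For $K\le L/4$ we may replace $n_{>M}$ by $n_{>L^2/8}$, and these $K$ contribute $O(L^{-2}X)$ by \eqref{ntail} and \eqref{basic}. The others contribute $O(M^{-1}L^{3/2-\si}X)$. Since $Y\ge L^{1/4}$, we obtain
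$$
\|G\|_{L^2_tH^{-1}}\lesssim YL^{-\si}X .
$$

Now apply \eqref{quasi} at each time to $f_k$, with $\la=kM$ and
$$
g_1=(i\p_t-kM+i)f_k-R_kG,\qquad g_2=-R_k\Big(n_{\le M}\sum_{|k'-k|\le3}f_{k'}\Big).
$$
For $g_1$ we use Plancherel's theorem in time. For $g_2$ we use H\"older's inequality and the fact that $R_k$ has a kernel bounded in $L^1(\R)$. The finite quantity $Z=(\sum_k\|f_k\|^2_{L^2_tL^4})^{1/2}$ then satisfies
$$
Z\lesssim L^{\frac13-\si}Y^{\frac5{12}}X+L^{-1/3}Z .
$$
The last term is absorbed when $L$ is large. (A singular potential is absorbed in a similar way in \cite{BSS}.)

Also $(A-kM)f_k=(i\p_t-kM+i)f_k-R_kS_L(nv+h)$, and hence
$$
L^{-\frac54}\Big(\sum_k\|(A-kM)f_k\|^2\Big)^{1/2}\lesssim\big(L^{-\frac14-\si}Y+L^{-\frac54}\big)X .
$$
This is bounded by the right side of \eqref{window}, because $L^{1/4}\le Y\le L$ and $\si\le\frac54+\frac13+\frac5{48}$. So \eqref{window} holds.

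Suppose next that $(2L)^{5/4}\le M\le L^2/64$, and that $\psi$ has frequencies $|\tau|\le M$. Decompose $v_{L'}(\cdot-s)$ and $v_L$ by the operators $R_k$. Only indices that differ by at most $3$ interact through $\psi$. By \eqref{prod}, \eqref{window} and Cauchy--Schwarz,
\begin{equation}\label{block}
\Big|\int_\R\ip{\psi\,v_{L'}(\cdot-s)}{v_L}\,dt\Big|\lesssim L^j\|\psi\|_{L^\infty_tH^{-j}}\,L^{\frac23-2\si}Y^{\frac56}X^2,\qquad j=1,2 .
\end{equation}
Let $M_0$ be the least dyadic number with $M_0\ge(2L)^{5/4}$, and write
$$
\p_tn_{\le L^2/64}=\p_tn_{\le M_0}+\sum_{M_0<M\le L^2/64}\p_t(n_{\le M}-n_{\le M/2}),
$$
with $M$ dyadic. For the first term, \eqref{block} with $j=1$ gives $L^{\frac53+\frac5{24}-2\si}X^2=L^{\frac{15}8-2\si}X^2$. For the others, \eqref{block} with $j=2$ and \eqref{ntail} give $L^{\frac53-2\si}Y^{-1/6}X^2$, which is summable in $M$. All of these bounds are invariant under time translation of the potential. This proves Lemma \ref{le:tri}, and completes the proof of Theorem \ref{theo:1}.

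\section{Failure of uniqueness in the energy space}\label{sec:fail}

We now prove Theorem \ref{theo:2}. A whispering gallery mode of frequency $N$ and unit $L^2$ norm has height $N^{7/12}$. If it has unit energy and is tuned to resonance, it decays into another gallery mode and a sound wave at the unbounded rate $N^{1/12}$. This is the mechanism of Brillouin scattering in optical microspheres, \cite{TC}. We tune the resonance with an auxiliary sound wave, by the Autler--Townes effect, \cite{AT}, and then chain infinitely many such instabilities.

Forced non-uniqueness through instability is due, for fluids, to Vishik, \cite{Vi}, and to Albritton, Bru\'e and Colombo, \cite{ABC}. Absorbing the quadratic terms into the force goes back to Golovkin, \cite{Go}. Solutions of linear equations that come in from infinite frequency are classical, see for instance \cite{CJS}.

\subsection{Reduction to a linear problem}
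If the ball has radius $c$, replace $u,n$ by $cu(c^2t,cx)$, $c^2n(c^2t,cx)$. We then work in the unit ball $B$, with the system
\begin{equation}\label{Zc}
iu_t=Au+nu+f,\qquad n_{tt}+c^2A(n+|u|^2)=g .
\end{equation}
Constants may depend on $c$. A \emph{background} on an interval $I$ is a pair $(u,n)\in C^4(I\times\ov B)$, with $n$ real and $u=\Delta u=n=0$ on $\p B$. Its \emph{cost} is
$$
\sup_I\Big(\|(u,n,n_t)\|_{\ch^1}+\|iu_t-Au-nu\|_{H^1}+\|n_{tt}+c^2A(n+|u|^2)\|_{H^{-1}}\Big).
$$
For $z=(w,m,m_t)$, with $\beta$ as in \eqref{beta}, put
$$
\|z\|_+=\|w\|_{H^2}+\|\beta\|_{H^1},\qquad \|z\|_-=\|w\|_2+\|\beta\|_{H^{-1}} .
$$
The first is a norm for $\ch^2$. Both are constant on \emph{free} solutions of \eqref{lin}, that is, those with zero background.

Integration by parts shows that $-i\int_0^te^{-i(t-s)A}F\,ds$ equals
$$
-A^{-1}F(t)+e^{-itA}A^{-1}F(0)+\int_0^te^{-i(t-s)A}A^{-1}F_s\,ds .
$$
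We use this with $F=nw+mu$. Picard iteration in the norm $\sup(\|z\|_++\|w_t\|_2)$ then solves \eqref{lin} uniquely in $C(I;\ch^2)$, for every background. The same formula shows that a solution bounded in $\ch^2$ is continuous in $\ch^2$. If $|I|\le1$ and the background has $C^4$ norm $\kappa\le1$, the solution differs from the free one by $O(\kappa)$ times the norm of the data.

\begin{proposition}\label{prop:2}
There is $C_0>0$ such that the following holds for all large $N$. Let $I=[t',t'']$ have length $N^{-1/40}$, and let $0<\|z_0\|_+\le(2N)^{C_0}\|z_0\|_-$. Then there is a smooth background on $I$, vanishing near $t'$ and $t''$, with cost $O(N^{-1/60})$ and $C^5$ norm $O(N^{10})$, for which the solution of \eqref{lin} with $z(t')=z_0$ satisfies
$$
\sup_I\|z\|_+\le N^{C_0}\|z(t'')\|_-,\qquad \|z(t'')\|_-\ge N^{2C_0}\|z_0\|_- .
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:2}]
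Let $N_j=2^j$, $t_j=\sum_{i\ge j}N_i^{-1/40}$ and $I_j=[t_{j+1},t_j]$. Fix $j_0$ large, with $t_{j_0}<T$. For large $k$, start at time $t_{k+1}$ from a fixed nonzero element of $\ch^2$, and apply Proposition \ref{prop:2} on $I_k,I_{k-1},\dots,I_{j_0}$ in turn. The first conclusion at each step is the hypothesis of the next.

Normalize the resulting solution $z^k$ by $\|z^k(t_{j_0})\|_-=1$. Then $\|z^k\|_+\le N_{j_0}^{C_0}$ on $I_{j_0}$, and
\begin{equation}\label{decay}
\sup_{I_j}\|z^k\|_+\le N_j^{C_0}N_{j-1}^{-2C_0},\qquad j_0<j\le k .
\end{equation}
On each $I_j$, the equation bounds $\|\p_tz^k\|_-$ uniformly in $k$. By the Arzel\`a--Ascoli theorem and a diagonal argument, along a subsequence the backgrounds converge in $C^4$ and the $z^k$ converge uniformly in $\|\cdot\|_-$, on each $I_j$. Continue the limiting background $(u,n)$ by zero for $t\ge t_{j_0}$. Its cost on $I_j$ is $O(N_j^{-1/60})$.

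The limit $z=(w,m,m_t)$ solves \eqref{lin} for $t>0$, and $\|z(t_{j_0})\|_-=1$. By \eqref{decay}, $z\in C([0,T];\ch^2)$ with $z(0)=0$. Both pairs $(u\pm w,n\pm m)$ solve \eqref{Zc} with
$$
f=iu_t-Au-nu-mw,\qquad g=n_{tt}+c^2A(n+|u|^2+|w|^2).
$$
Since $\|mw\|_{H^1}+\||w|^2\|_{H^1}\lesssim\|z\|_+^2$, the sources and the solutions are continuous in the required spaces, and tend to zero as $t\to0$. They are as small as we wish if we take $j_0$ large and then multiply $z$ by a small constant.
\end{proof}

The rest of the paper proves Proposition \ref{prop:2}.

\subsection{Gallery modes}
Use spherical coordinates $(r,\vartheta,\theta)$, with azimuth $\theta$, and let $J=-i\p_\theta$. Let $k_{\ell,q}$ be the $q$-th positive zero of the Bessel function of order $\nu=\ell+\frac12$. It increases in $\ell$ and in $q$. On the sector $\{J=j\}$, the operator $A$ has the eigenvalues $k_{\ell,q}^2$, one for each $\ell\ge|j|$ and $q\ge1$. In particular $J^2\le A$. We use the normalized eigenfunctions
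$$
e_{\ell,q}=R_{\ell,q}(r)\,c_\ell\sin^\ell\!\vartheta\,e^{i\ell\theta},
$$
where $\int_0^1R_{\ell,q}^2r^2dr=1$ and $\ell^{-1/4}c_\ell$ has a positive limit.

Let $-\mathsf z_1>-\mathsf z_2>\dots$ be the zeros of the Airy function, and let $a_q=2^{-1/3}\mathsf z_q$. The classical asymptotics of Bessel functions, \cite[\S\S10.19--10.21]{NIST}, give the following for fixed $q$ as $\ell\to\infty$:
\begin{gather}
k_{\ell,q}=\nu+a_q\nu^{1/3}+\tfrac3{10}a_q^2\nu^{-1/3}+O(\nu^{-1}),\qquad \|R_{\ell,q}\|_\infty\lesssim\ell^{1/3},\label{zeros}\\
(2\nu^2)^{-1/6}R_{\ell,q}\big(1-(2\nu^2)^{-1/3}y\big)\longrightarrow\frac{\Ai(y-\mathsf z_q)}{|\Ai'(-\mathsf z_q)|}.\label{airy}
\end{gather}
Thus $\|e_{\ell,q}\|_\infty\lesssim\ell^{7/12}$. The convergence in \eqref{airy} is locally uniform. The limit has norm one in $L^2(0,\infty)$, so after multiplication by $r$ the convergence also holds in $L^2$.

We choose $\ell_1\ge\ell_2\sim N$ and $\iota\in\{1,2\}$ with
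\begin{equation}\label{pair}
\ell_1-\ell_2=O(N^{1/3}),\qquad k_{\ell_1,1}-k_{\ell_2,\iota}=c+O(N^{-2/3}).
\end{equation}
If $c$ is an integer, take $\iota=1$ and $\ell_1=\ell_2+c$. Otherwise take $\iota=2$ and $\ell_1=\ell_2+d$, with $d=\lfloor N^{1/3}\rfloor$. By \eqref{zeros}, for $\ell\sim N$ the sequence $k_{\ell+d,1}-k_{\ell,2}=d-(a_2-a_1)\ell^{1/3}+o(1)$ has steps $O(N^{-2/3})$. It crosses $c$, and this gives $\ell_2$.

Put $e_1=e_{\ell_1,1}$ and $e_2=\ov{e_{\ell_2,\iota}}$, with eigenvalues $\la_1$ and $\la_2$. \emph{In the sector of $e_i$, all other eigenvalues of $A$ are at distance $\gtrsim N$ from $\la_i$.} For the eigenvalues whose index $q$ is at least that of $e_i$, this follows from monotonicity and \eqref{zeros}. The only other case is $i=\iota=2$, $q=1$. There $c\notin\Z$, and $k_{\ell_1+j,1}-k_{\ell_2,2}=j+c+o(1)$ for bounded $j$, so monotonicity again gives the claim.

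Let $\ell_3=\ell_1+\ell_2$, $\vp_q=e_{\ell_3,q}$ and $\omega_q=ck_{\ell_3,q}$. Then
$$
e_1\bar e_2=\sum_q\kappa_q\vp_q,\qquad \kappa_q\in\R .
$$
By \eqref{zeros} and \eqref{airy}, $\ell_3^{-7/12}\kappa_q$ converges to a nonzero multiple of
$$
\int_0^\infty\Ai(y-\mathsf z_1)\Ai(y-\mathsf z_\iota)\Ai(2^{2/3}y-\mathsf z_q)\,dy .
$$
Infinitely many of these integrals are nonzero. Indeed, the functions $\Ai(2^{2/3}y-\mathsf z_q)$ form an orthogonal basis of $L^2(0,\infty)$. As $y\to\infty$, a nontrivial finite combination of them is asymptotic to $Cy^{-1/4}\exp(-\frac43y^{3/2}+C'y^{1/2})$ with $C\ne0$. The product of the first two factors has the same form with $y^{-1/2}$ in place of $y^{-1/4}$, so it is not such a combination.

Fix an index $q_0$ with nonzero integral. By \eqref{zeros} and \eqref{pair},
$$
\delta:=\la_1-\la_2-\omega_{q_0}=O(N^{1/3}).
$$
Then fix a second such index $q_1$, independent of $N$, so large that
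\begin{equation}\label{q1}
a_{q_1}>2a_{q_0},\qquad \zeta_0:=\omega_{q_1}-\omega_{q_0}\ge2|\delta| .
\end{equation}
We have $\zeta_0\sim N^{1/3}$ and $|\kappa_{q_0}|\sim|\kappa_{q_1}|\sim N^{7/12}$.

\subsection{An unstable background}
From now on, $\ga=N^{1/30}$. We construct a decaying solution of \eqref{lin}; growth will follow by duality.

\begin{lemma}\label{le:unst}
For large $N$ there is a smooth background $(u^*,n^*)$ on $\R$, with $iu^*_t=Au^*+n^*u^*$ and $n^*_{tt}+c^2An^*=0$, such that
\begin{equation}\label{star}
\begin{gathered}
\|\p_t^l\nabla^ku^*\|_\infty\lesssim_{k,l}\ga N^{k+2l-\frac12},\qquad
\|\p_t^l\nabla^kn^*\|_\infty\lesssim_{k,l}N^{k+l+\frac13},\\
\|u^*\|_{H^1}\lesssim\ga N^{-\frac1{12}},\qquad \|n^*\|_2+\|n^*_t\|_{H^{-1}}\lesssim N^{-\frac14}.
\end{gathered}
\end{equation}
For this background, \eqref{lin} has a solution $z^*$ with $\|z^*(0)\|_-=1$ and $\|z^*(t)\|_+\le N^Ce^{-\ga t/2}$ for $t\ge0$.
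\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $\alpha=\omega_{q_0}/\ell_3\sim1$, and consider $H_0=A-\alpha J$ on the sum of the sectors $J\in\ell_1+\ell_3\Z$. It has the eigenfunctions $e_1,e_2$, with eigenvalues $\mu_1$ and $\mu_1-\delta$. We claim that, for $f$ orthogonal to $e_1$ and $e_2$,
\begin{equation}\label{perp}
N\|f\|_2+\|f\|_\infty+\|Jf\|_2\lesssim\|(H_0-\mu_1)f\|_2 .
\end{equation}
In the sectors of $e_1$ and $e_2$ we have $H_0-\mu_1=A-\la$, with $\la=\la_1$ and $\la=\la_2+\delta$ respectively. There the spectral gap controls the first and third terms. For the second, \eqref{ss} with $q=\infty$ gives
$$
\|f\|_\infty\lesssim\sum_k\frac{1+k}{N+|k^2-\la|}\|\Pi_k(A-\la)f\|_2\lesssim\|(A-\la)f\|_2 .
$$
On the sum of the other sectors $|J|\ge3\ell_2$, so $H_0-\mu_1\ge A/2\gt N^2/C$, and \eqref{perp} follows from \eqref{ag}.

Define
$$
\|f\|_*=\|f\|_2+N^{-1/3}\|(H_0-\mu_1)f\|_2,\qquad \|\rho\|_\sharp=\|\rho\|_2+N^{-1}\|J\rho\|_2 .
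$$
Let $f^\perp$ be the part of $f$ orthogonal to $e_1,e_2$. By \eqref{perp}, $\|f\|_\infty\lesssim N^{7/12}\|f\|_*$ and $\|Jf\|_2\lesssim N\|f\|_*$. Hence $\|Af\|_2\lesssim N^2\|f\|_*$, and
\begin{equation}\label{sharp}
\|f\bar g\|_\sharp\lesssim N^{7/12}\|f\|_*\|g\|_*,\qquad \|f^\perp\bar g\|_\sharp\lesssim N^{1/3}\|f\|_*\|g\|_* .
\end{equation}

\textbf{Step 2.} For $0\le b\le\zeta_0$, put $V=2b\kappa_{q_0}^{-1}\re\vp_{q_0}$ and $H=H_0+V$. Since $\|V\|_\infty\lesssim N^{1/3}$, the operator $H$ has two eigenvalues $\mu_-\le\mu_+$ within $O(N^{1/3})$ of $\mu_1$, and they are continuous in $b$. All its other eigenvalues are at distance $\gtrsim N$.

The corresponding orthonormal eigenfunctions satisfy $\|U_\pm\|_*\lesssim1$, so $\|U_\pm^\perp\|_2\lesssim N^{-2/3}$. Their components along $e_1,e_2$ therefore satisfy, up to $O(N^{-1/3})$, the eigenvalue equation for the matrix
$$
\begin{pmatrix}\mu_1&b\\ b&\mu_1-\delta\end{pmatrix}.
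$$
Hence $\mu_+-\mu_-=\sqrt{\delta^2+4b^2}+O(N^{-1/3})$. By \eqref{q1} and continuity, we can fix $b$ so that $\mu_+-\mu_-=\zeta_0$ exactly. After a choice of phases, the components of $U_+$ and $U_-$ are $(s_1,s_2)$ and $(-s_2,s_1)$, up to $O(N^{-2/3})$. Here $s_1,s_2$ are real, $s_1^2+s_2^2=1$, and $s_1^2=\frac12(1+\delta/\zeta_0)+o(1)\ge\frac15$.

By \eqref{sharp}, the product $\rho=U_+\bar U_-$ satisfies, in the norm $\|\cdot\|_\sharp$,
\begin{equation}\label{rho}
\rho=s_1^2e_1\bar e_2-s_2^2\bar e_1e_2+s_1s_2(|e_2|^2-|e_1|^2)+O(N^{1/3}).
\end{equation}
Define $a\sim\ga N^{-13/12}$ by $2\ga^2=a^2s_1^4\kappa_{q_1}^2\omega_{q_1}$, and set
$$
u^*=ae^{-i\mu_+t}U_+(r,\vartheta,\theta-\alpha t),\qquad n^*=V(r,\vartheta,\theta-\alpha t).
$$
These solve the two linear equations of the lemma. The bounds \eqref{star} follow from Step 1 and, for the derivatives, from the Schauder estimates at scale $1/N$ for the eigenvalue equations of $\vp_{q_0}$ and $U_+$.

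\textbf{Step 3.} In the rotating variable $\theta-\alpha t$, the operator $i\p_t$ becomes $i\p_t+\alpha J$. In this variable we look for a solution of \eqref{lin} of the form
$$
m=2\re(\eta e^{-i\zeta t}),\qquad w=e^{-i\mu_+t}\big(p_1e^{-i\zeta t}+p_2e^{i\bar\zeta t}\big).
$$
Here $\eta$ lies in the sum of the sectors $J\in\ell_3\Z$, and $\zeta=\zeta_0+\xi$ with $|\xi+i\ga|\le\ga/2$. It suffices to solve
\begin{equation}\label{eig}
\begin{gathered}
(\mu_++\zeta-H)p_1=a\eta U_+,\qquad (\mu_--\bar\xi-H)p_2=a\bar\eta U_+,\\
\eta=a\mathcal K(\bar U_+p_1+U_+\bar p_2),\qquad \mathcal K=-c^2A\big(c^2A-(\zeta+\alpha J)^2\big)^{-1}.
\end{gathered}
\end{equation}
On a joint eigenfunction with $c^2A=\omega^2$ and $\zeta+\alpha J=\varsigma$, the operator $\mathcal K$ is multiplication by
\begin{equation}\label{K}
-1-\frac\varsigma2\Big(\frac1{\omega-\varsigma}-\frac1{\omega+\varsigma}\Big).
\end{equation}
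Since $|\im\varsigma|\ge\ga/2$, we have $\|\mathcal Kf\|_2\lesssim N\ga^{-1}\|f\|_\sharp$.

The first resolvent in \eqref{eig} has norm $O(N^{-1/3})$ from $L^2$ to $\|\cdot\|_*$. So does the second, after removal of its polar part $-\bar\xi^{-1}\ip{\cdot}{U_-}U_-$. Thus \eqref{eig} becomes
$$
\eta=-a^2\xi^{-1}\ip\eta\rho\,\mathcal K\rho+\mathcal B\eta .
$$
The operator $\mathcal B$ is complex linear on $L^2$ and holomorphic in $\xi$. By Step 1,
$$
\|\mathcal B\|\lesssim a^2\cdot N\ga^{-1}\cdot N^{7/6}\cdot N^{-1/3}\lesssim\ga N^{-1/3}.
$$
Therefore $\eta=(1-\mathcal B)^{-1}\mathcal K\rho$ is a nonzero solution as soon as
\begin{equation}\label{disp}
\xi+a^2\ip{(1-\mathcal B)^{-1}\mathcal K\rho}{\rho}=0 .
\end{equation}
Dropping $\mathcal B$ changes the left side by $O(\ga^2N^{-1/3})$, and dropping the error in \eqref{rho} changes it by $O(\ga N^{-1/4})$. We evaluate what remains with \eqref{K}.
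\begin{itemize}
\item On $\vp_{q_1}$ we have $\varsigma=\omega_{q_1}+\xi$. This mode contributes $\ga^2/\xi+o(\ga)$.
\item On $\vp_q$ with $q\ne q_1$, we have $|\omega_q\pm\varsigma|\gtrsim N^{1/3}$ by \eqref{zeros} and monotonicity in $q$. The same holds on every $\bar\vp_q$, since there $-\varsigma=2\omega_{q_0}-\omega_{q_1}-\xi$ and $a_{q_1}>2a_{q_0}$. These modes contribute $O(a^2N^{2/3}N^{7/6})=O(\ga^2N^{-1/3})$.
\item On the sector $J=0$ we have $\|\mathcal K\|\lesssim N^{1/3}/\ga$. It contributes $O(\ga N^{-2/3})$.
\end{itemize}
So \eqref{disp} reads $\xi+\ga^2/\xi=o(\ga)$, uniformly on the disc $|\xi+i\ga|\le\ga/2$. By Rouch\'e's theorem it has a root there, and then $|e^{-i\zeta t}|\le e^{-\ga t/2}$ for $t\ge0$.

Finally, \eqref{eig} gives $\|p_1\|_{H^2}+\|p_2\|_{H^2}\le N^C\|\eta\|_2$. Since $\|\mathcal Kf\|_{H^1}\lesssim N\|Af\|_2$, it also gives $\|\eta\|_{H^1}\le N^C\|\eta\|_2$. Replacing $\eta$ by $i\eta$ if necessary, we have $\|m(0)\|_2\ge\|\eta\|_2$. By interpolation $\|m(0)\|_{H^{-1}}\ge N^{-C}\|\eta\|_2$, and we obtain $z^*$ by normalizing.
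\end{proof}

Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $0\le\tau\le1$, the \emph{amplifier} of duration $\tau$ is the background
\begin{equation}\label{amp}
\begin{aligned}
u&=\chi(\ga t+1)\chi(\ga(\tau-t)+1)\,u^*,\\
n&=\chi(\ga t+2)\chi(\ga(\tau-t)+2)\,n^* .
\end{aligned}
\end{equation}
It is supported in $I_\tau=[-2/\ga,\tau+2/\ga]$, equals $(u^*,n^*)$ on $[0,\tau]$, and does not depend on $\tau$ for $t\le\tau$. Since $n=n^*$ on the support of $u$, by \eqref{star} its cost is $O(\ga^2N^{-1/12})=O(N^{-1/60})$. Its $C^5$ norm is $O(N^{10})$.

\subsection{Normal form estimates for the amplifier}

\begin{lemma}\label{le:nf}
There is a constant $C_1$ such that, for large $N$, every solution of \eqref{lin} with the background \eqref{amp} satisfies, for $s,t\in I_\tau$,
\begin{gather}
\|z(t)\|_-\lesssim Ne^{C_1\ga|t-s|}\|z(s)\|_-,\label{rate}\\
\sup_{[s,t]}\|z\|_+\le N^{C_1}\Big(\|z(s)\|_++\sup_{[s,t]}\|z\|_-\Big).\label{smooth}
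\end{gather}
Here $s$ and $t$ may be in either order.
\end{lemma}

\begin{proof}
Let $D=(1+N^{-2}A)^{1/2}$. By \eqref{star}, multiplication by $u$ or by $N^{-2}u_t$ has norm $O(\ga N^{-1/2})$ for $\|D^2\cdot\|_2$, and by duality for $\|D^{-2}\cdot\|_2$. Put $h=N^{-2}D^{-2}(mu)$ and $\tilde w=w+h$. Then
$$
i\tilde w_t=(A+n)\tilde w-nh+D^{-2}\big(mu+iN^{-2}mu_t+iN^{-2}m_tu\big).
$$
Let $y=N^{-1/2}\|D^{-1}\beta\|_2$. Since $\|D^{-2}m\|_2+N^{-1}\|D^{-2}m_t\|_2\lesssim N^{1/2}y$, we have $\|h\|_2\lesssim\ga N^{-2}y$, and the source terms above are $O(\ga y)$ in $L^2$. By \eqref{beta},
$$
|y'|\lesssim N^{1/2}\|u\|_\infty\|w\|_2\lesssim\ga\|w\|_2 .
$$
Hence $\|\tilde w\|_2+y$ changes at most at the exponential rate $O(\ga)$. Up to constants, this quantity lies between $N^{-1/2}\|z\|_-$ and $N^{1/2}\|z\|_-$, which proves \eqref{rate}.

For \eqref{smooth} we take two terms of the normal form,
$$
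h=A^{-1}(mu)+iA^{-2}\p_t(mu),\qquad \tilde w=w+h .
$$
Then $i\tilde w_t=(A+n)\tilde w+F$, with $F=-nh-A^{-2}\p_t^2(mu)$. By \eqref{star} and the equation for $m_{tt}$,
$$
\|h\|_{H^2}+\|F\|_{H^2}\le N^C\mathcal V,\qquad \mathcal V=\sup_{[s,t]}\big(\|w\|_2+\|\beta\|_2\big).
$$
The function $(A+n)\tilde w$ solves the same Schr\"odinger equation, with the source $in_t\tilde w+(A+n)F$. The $L^2$ estimate for it gives $\|w\|_{H^2}\le N^C(\|z(s)\|_++\mathcal V)$ on $[s,t]$. By \eqref{beta}, the same holds for $\|\beta\|_{H^1}$. Since $\mathcal V^2\lesssim\sup\|z\|_+\sup\|z\|_-$, we obtain \eqref{smooth}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:2}}
Consider the symplectic form
$$
\{z,z'\}=\im\ip w{w'}+\frac1{2c^2}\Big(\ip{A^{-1}m_t}{m'}-\ip m{A^{-1}m'_t}\Big).
$$
It satisfies $|\{z,z'\}|\lesssim\|z\|_-\|z'\|_+$. If $z$ and $z'$ solve \eqref{lin} with backgrounds $(u,n)$ and $(u',n')$, a direct computation gives
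\begin{equation}\label{symp}
\frac d{dt}\{z,z'\}=-\re\int_B\Big((n-n')w\ov{w'}+\ov{(u-u')}\,(mw'+m'w)\Big)dx .
\end{equation}
In particular, the form is conserved when the backgrounds agree, and a solution that pairs nontrivially with $z^*$ must grow.

The next lemma creates such a pairing by means of a very small background. We write $z'_\omega=(\omega w',m',m'_t)$ for $|\omega|=1$.

\begin{lemma}\label{le:link}
Let $\epsilon$ be small and $|I|\le1$. Let $z,z'$ be free solutions with $\|z\|_+,\|z'\|_+\le\epsilon^{-1}$ and
\begin{equation}\label{overlap}
\big\|\,|ww'|+|wm'|+|mw'|\,\big\|_{L^2(I\times B)}\ge\epsilon .
\end{equation}
Then there are a phase $\omega$ and a smooth background, compactly supported in the interior of $I\times B$ and of $C^5$ norm at most $\epsilon$, with the following property. The solution $\tilde z$ that equals $z$ at the left end of $I$ satisfies $\|\tilde z\|_+\le2\|z\|_+$ on $I$, and $|\{\tilde z,z'_\omega\}|\ge\epsilon^{230}$ at the right end.
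\end{lemma}

\begin{proof}
For some $\omega\in\{1,-1,i\}$, the $\R^3$-valued function
$$
F=\big(\re(w\,\ov{\omega w'}),\ \omega mw'+m'w\big)
$$
has norm $\gtrsim\epsilon$ in $L^2(I\times B)$. Its norms in $L^4(I\times B)$ and $W^{1,1}(I\times B)$ are $O(\epsilon^{-2})$. Hence $\|F\|_{L^1}\gtrsim\epsilon^7$.

Restrict $F/|F|$ to the points at distance at least $2\epsilon^{20}$ from the boundary of $I\times B$, and mollify at scale $\epsilon^{20}$. The result $h$ is smooth and compactly supported, and
$$
\|h\|_{C^5}\lesssim\epsilon^{-100},\qquad \iint F\cdot h\,dx\,dt\ge\|F\|_{L^1}-O(\epsilon^8)\gtrsim\epsilon^7 .
$$
Take $(n,u)=\pm\epsilon^{220}h$. Then $\|\tilde z-z\|_+\lesssim\epsilon^{120}\|z\|_+$. By \eqref{symp}, at the right end of $I$,
$$
\{\tilde z,z'_\omega\}=\{z,z'_\omega\}\mp\epsilon^{220}\iint F\cdot h\,dx\,dt+O(\epsilon^{238}).
$$
One of the two signs gives the claim.
\end{proof}

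We now prove the proposition with $C_0=C_1+3$. Normalize $\|z_0\|_-=1$. After a time translation, $I$ begins with two consecutive intervals $I',I''$ of length $1/N$, and $I''$ ends at $t=-2/\ga$. Let $q$ be an integer of size $N^{C_2}$, where $C_2$ will be large. In Steps 1 and 2, the exponents denoted by $C$ do not depend on $C_2$.

We use two elementary facts. First, by expansion in eigenfunctions, a free solution satisfies
\begin{equation}\label{vis}
\big\|\,|w|+|m|\,\big\|_{L^2(I'\times B)}\gtrsim N^{-3/2}\|z\|_-,
\end{equation}
and likewise on $I''$. Second, consider the radial eigenfunctions $\psi_k=\sin(\pi kr)/(\sqrt{2\pi}\,r)$, with eigenvalues $\pi^2k^2$. The set $\{|\psi_k|<\epsilon\}$ has measure $O(\epsilon)$, uniformly in $k$.

\textbf{Step 1.} On $I'$, let $z$ be the free solution starting from $z_0$, and let $z'=(e^{-i\pi^2q^2t}\psi_q,0,0)$. The functions $w$ and $m$ are bounded by $N^C$ in $L^6$. By the two facts above, the left side of \eqref{overlap} is at least $N^{-C}$. Lemma \ref{le:link} with $\epsilon=q^{-3}$ gives a background on $I'$ for which, at the end of $I'$,
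\begin{equation}\label{seed}
|\ip w{\psi_q}|\ge q^{-690},\qquad \|z\|_+\le N^C .
\end{equation}

\textbf{Step 2.} Continue $z^*$ backward from $t=0$, first with the background \eqref{amp} and then freely on $I''$. By Lemmas \ref{le:unst} and \ref{le:nf}, on $I''$ we have $\|z^*\|_-\ge N^{-C}$ and $\|z^*\|_+\le N^C$.

Put $\mathsf b=|w^*|+|m^*|$. On $I''\times B$, this function is at least $N^{-C}$ in $L^2$ and at most $N^C$ in $L^6$, and $\|\p_t\mathsf b\|_{L^2}\le N^C$. By H\"older's and Chebyshev's inequalities, there is a set $G\subset B$ with $|G|\ge N^{-C}$ such that, for $x\in G$,
$$
\|\mathsf b(\cdot,x)\|_{L^2(I'')}\ge N^{-C},\quad \|\p_t\mathsf b(\cdot,x)\|_{L^2(I'')}\le N^C,\quad |\psi_q(x)|\ge N^{-C}.
$$
Hence, for each $x\in G$, we have $\mathsf b(\cdot,x)\ge N^{-C}$ on some interval $I_x\subset I''$ of length $N^{-C}$.

Continue the solution of Step 1 freely on $I''$. The average of $w$ over all rotations is
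$$
w_{\rm rad}=\sum_kd_ke^{-i\pi^2k^2t}\psi_k .
$$
By \eqref{seed}, $|d_q|\ge q^{-690}$ and $\sum_k|d_k|\|\psi_k\|_\infty\lesssim\sum_kk|d_k|\le N^C$. Average $e^{i\pi^2q^2t}w_{\rm rad}(t,x)$ against a smooth bump of integral one adapted to $I_x$. Since $|k^2-q^2|\ge q$ for $k\ne q$, the result is, for every $j$,
$$
d_q\psi_q(x)+O_j\big(N^C(q|I_x|)^{-j}\big).
$$
Fix $C_2$ large, so that in particular $q|I_x|\ge q^{1/2}$, and then take $j$ large. The first term dominates for $x\in G$, and we obtain $\|\mathsf b\,w_{\rm rad}\|_{L^2(I''\times B)}\ge q^{-700}$.

By Minkowski's inequality, \eqref{overlap} holds on $I''$ with $\epsilon=q^{-700}$, when $z'$ is a suitable rotation of $z^*$. We apply Lemma \ref{le:link} once more. Rotations and the maps $(u,w)\mapsto(\omega u,\omega w)$ are symmetries of \eqref{lin}, so we may apply the same rotation and phase to the amplifier and to $z^*$, keeping their names. We now have a background on $I'\cup I''$, of cost and $C^5$ norm $O(N^{-1})$, such that
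$$
|\{z,z^*\}|\ge N^{-C_3}\quad\text{at }t=-2/\ga,
$$
with $C_3$ independent of $N$ and $z_0$.

\textbf{Step 3.} Turn on the amplifier. By Lemmas \ref{le:link} and \ref{le:nf}, both norms of $z$ are at most $N^{C_4}$ for $t\le0$, for some constant $C_4\ge0$. Put $\Theta=N^{C_4+2C_0+2}$. For $0\le t\le\tau$, the conservation of $\{z,z^*\}$ and Lemma \ref{le:unst} give
$$
\|z(t)\|_-\ge N^{-C-C_3}e^{\ga t/2}.
$$
We may therefore choose the duration $\tau$ to be the first time at which $\|z(t)\|_-=\Theta$, and then $\tau\lesssim\ga^{-1}\log N$. For large $N$ the amplifier ends in the interior of $I$, and we take the background to be zero afterwards.

By \eqref{rate}, $N^{-1}\Theta\lesssim\|z(t)\|_-\lesssim N\Theta$ for all $t\ge\tau$. By \eqref{smooth}, $\sup_I\|z\|_+\lesssim N^{C_1+1}\Theta$. Since $C_0=C_1+3$, both conclusions of Proposition \ref{prop:2} hold for large $N$. This completes the proof of Theorem \ref{theo:2}.

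\end{document}
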